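\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spcon}{\mathfrak{C}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\MVE}{MVE}

\begin{document}

\title{Spread Constant \textit{\&} Maximum Variance Embedding:\\ Hardness of Approximation and Optimal Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Boppana, and Spencer defined the \emph{spread constant} of a graph as the largest variance of a Lipschitz function on its $n$ vertices. Letting the function take values in $\R^d$ gives Maximum Variance Embedding (MVE). Farhadi, Louis, Singh, and Tetali proved that exact computation is NP-hard, gave an $O(1+(\log n)/d)$ approximation, and asked to narrow the gap between the two. To our knowledge, even an approximation scheme had not been ruled out.

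\medskip

We prove that the spread constant is NP-hard to approximate within \emph{any} constant factor, already on unweighted graphs of maximum degree three. The same holds for MVE in every fixed dimension and for the subgaussian constant. Our reduction starts from the recent hardness of uniform sparsest cut. It turns a cut, which violates a few edges, into a function that respects every edge.

\medskip

We also determine, for all $n$ and $d$, the worst-case ratio between the semidefinite relaxation of MVE and the optimum in $\R^d$. It is $\Theta(\kappa/\ln\kappa)$, where $\kappa=e+(\ln n)/d$, and a polynomial time rounding attains it. In particular, the spread constant and $\lambda_\infty$ have $O(\log n/\log\log n)$ approximations. For the spread constant this matches Naor's integrality gap.
\end{abstract}

\tableofcontents

\section{Introduction}

A network is well connected when no function that varies slowly along its edges can vary much overall. This is the concentration of measure phenomenon. We study whether its strength on a given graph can be estimated efficiently.

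Let $G=(V,E)$ be a connected graph on $n$ vertices, with edge lengths $\ell_{uv}\ge0$ and a probability distribution $\pi$ on $V$. We call $G$ \emph{unweighted} if all lengths are $1$ and $\pi$ is uniform. A map $y:V\to\R^d$ is \emph{Lipschitz} if $\|y_u-y_v\|\le\ell_{uv}$ on every edge. Maximum Variance Embedding, with upper bound constraints, asks for
\[
\MVE_d(G)=\max_{y:V\to\R^d\text{ Lipschitz}}\Var y,
\qquad
\Var y=\tfrac12\,\E_{u,v\sim\pi}\|y_u-y_v\|^2 .
\]
For $d=n$ this is a semidefinite program (SDP). It is dual to maximizing algebraic connectivity \cite{GHW08,SBXD06}, and it is used for non-linear dimension reduction \cite{WS06}. For $d=1$ it is the \emph{spread constant} $\spcon(G)$ of Alon, Boppana, and Spencer \cite{ABS98}, which governs isoperimetry in high Cartesian powers of $G$. Each coordinate of a Lipschitz map is Lipschitz, so
\begin{equation}\label{eq:dims}
\spcon(G)\le\MVE_d(G)\le d\,\spcon(G).
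\end{equation}

Bobkov, Houdr\'e, and Tetali studied two related parameters \cite{BHT00,BHT06}. The \emph{subgaussian constant} $\sigma^2(G)\ge\spcon(G)$ is the least number such that
\[
\E\, e^{t(f-\E f)}\le e^{\sigma^2(G)\,t^2/2}
\qquad\text{for all Lipschitz } f:V\to\R \text{ and } t\in\R .
\]
The Poincar\'e-type constant
\[
\lambda_\infty(G)=\min_{f:V\to\R}\frac{\E_{v\sim\pi}\max_{u:\,uv\in E}(f(u)-f(v))^2}{\Var f}
\]
is related to vertex expansion by a Cheeger inequality.

Gaussian projection of the SDP solution approximates the spread constant within $O(\log n)$. Naor \cite{Naor14} showed that the SDP can be off by $\Omega(\log n/\log\log n)$, and noted that he knew of no hardness of approximation result. Farhadi, Louis, Singh, and Tetali \cite{FLST20} proved that exact computation is weakly NP-hard on weighted stars, and that exact MVE is NP-hard in tree-width dimensions. They also gave an $O(1+(\log n)/d)$ approximation for $\MVE_d$, and left the gap between algorithms and hardness as an open problem.

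More is known for cut problems. For maximum degree $\Delta$, Louis, Raghavendra, and Vempala \cite{LRV13} approximate $\lambda_\infty$ within $O(\log\Delta)$ and show that this is tight under the Small Set Expansion Hypothesis. A recent manuscript of OpenAI \cite{OAI26} proves that uniform sparsest cut is NP-hard to approximate within any constant. Bonnet \cite{Bon26} deduced the same for tree-width and other width parameters. These results do not carry over directly to the spread constant. A sparse cut pays for the few edges that it separates, whereas a Lipschitz function must satisfy \emph{every} edge. In an unweighted graph, the two sides of a sparse cut are still at distance one.

\subsection{Results \& Organization}

In Section~\ref{sec:hard} we rule out every constant approximation factor.

\begin{theorem}\label{thm:hard}
For every $C>1$, given a connected unweighted graph $G$ of maximum degree three and a number $\alpha>0$, it is NP-hard to distinguish
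\[
\spcon(G)\ge\alpha\qquad\text{from}\qquad \sigma^2(G)\le\alpha/C .
\]
Hence, unless $\mathrm{P}=\mathrm{NP}$, there is no polynomial time constant factor approximation for the spread constant, for the subgaussian constant, or for $\MVE_d$ in any fixed dimension $d$.
\end{theorem}

The second sentence follows from the first by \eqref{eq:dims} and $\spcon\le\sigma^2$. The gap also shows that, given any fixed number of dimensions, it is NP-hard to recover a constant fraction of the variance of the best \emph{one}-dimensional embedding.

Our contribution to Theorem~\ref{thm:hard} is an unconditional gap-preserving reduction from balanced cuts (Proposition~\ref{prop:red}). NP-hardness of the cut problem is quoted from the preprints \cite{OAI26,Bon26} as Theorem~\ref{thm:source}. Under the Small Set Expansion Hypothesis, the published result of \cite{RST12} can be used instead (Remark~\ref{rem:sse}).

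In Section~\ref{sec:round} we find the exact power of the SDP in every dimension. Put
\[
\Gamma(n,d)=\frac{\kappa}{\ln\kappa},\qquad \kappa=e+\frac{\ln n}{d}.
\]

\begin{theorem}\label{thm:round}
A randomized polynomial time algorithm finds, with high probability, a Lipschitz map $V\to\R^d$ of variance $\Omega(\MVE_n(G)/\Gamma(n,d))$. Conversely, for all $n\ge2$ and $d\ge 1$, some $n$-vertex instance has $0<\MVE_d(G)=O(\MVE_n(G)/\Gamma(n,d))$. The implied constants are absolute.
\end{theorem}

This improves the order of the guarantee in \cite{FLST20} for every $d=o(\log n)$. For $d=1$ it shows that Naor's lower bound is the true integrality gap. The same rounding applies to $\lambda_\infty$, where it beats $O(\log\Delta)$ when, for instance, $\Delta=n^{\Omega(1)}$.

\begin{corollary}\label{cor:linf}
The spread constant and $\lambda_\infty$ can be approximated within $O(\log n/\log\log n)$ in randomized polynomial time.
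\end{corollary}

\section{Spread Constant of a Subcubic Graph}\label{sec:hard}

This Section proves Theorem~\ref{thm:hard}. We state the source problem in \S\ref{ssec:source}, build and analyze a weighted gadget in \S\ref{ssec:gadget}--\ref{ssec:no}, and remove the weights in \S\ref{ssec:cubic}.

For a bounded random variable $f$, write $\sd(f)=\sqrt{\Var f}$. Let $\sigma(f)$ be the least $\sigma\ge0$ such that $\E e^{t(f-\E f)}\le e^{\sigma^2t^2/2}$ for all $t$. Both are seminorms, and $\sd(f)\le\sigma(f)\le\|f\|_\infty$.

\subsection{The Source Problem}\label{ssec:source}

Write $\partial S$ for the set of edges with exactly one endpoint in $S$. We use the construction of \cite{OAI26} in the form given by Bonnet.

\begin{theorem}[{\cite{OAI26}; \cite[Lemma~3]{Bon26}}]\label{thm:source}
For every integer $h\ge1$ there are a constant $W_0$ and a polynomial time map from 3-CNF formulas to graphs with the following properties. The edge weights $w$ are non-negative rationals of total at most $W_0$. Let $\mu$ be the uniform distribution on the vertices.
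\begin{itemize}
\item If the formula is satisfiable, some $S$ has $w(\partial S)\le1$ and $\mu(S),\,1-\mu(S)\ge1/40000$.
\item Otherwise, every $S$ has $w(\partial S)\ge h\,\mu(S)(1-\mu(S))$.
\end{itemize}
\end{theorem}

Fix $\eta=10^{-5}$ and integers $W\ge h\ge1/\eta$.

\begin{problem}[{\sc Cut Gap}$(h,W)$]\label{prob:cut}
We are given a graph $J$, possibly with loops, and distributions $\mu$ on $V(J)$ and $\omega$ on $E(J)$. All probabilities are positive multiples of $1/q$, with $q$ given in unary. Distinguish the following cases.
\begin{itemize}
\item[{\sc yes}:] some $S$ has $\eta\le\mu(S)\le1-\eta$ and $\omega(\partial S)\le2/W$.
\item[{\sc no}:] every $S$ has $W\omega(\partial S)\ge h\,\mu(S)(1-\mu(S))-1$.
\end{itemize}
\end{problem}

For every $h\ge1/\eta$ this problem is NP-hard for some $W$. Indeed, take a graph on $\nu$ vertices from Theorem~\ref{thm:source}, an integer $W\ge\max(h,W_0+1)$, and $q=W\nu^2$. Give each edge of positive weight the probability $\lceil\nu^2w_e\rceil/q$, and put the remaining probability on a loop. Then $w(\partial S)\le W\omega(\partial S)\le w(\partial S)+1/2$ for every $S$.

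\begin{remark}\label{rem:sse}
The additive $-1$ in the {\sc no} case accommodates a second source. By Raghavendra, Steurer, and Tulsiani \cite[full version, Theorem~3.5]{RST12}, for all small $\varepsilon,\gamma>0$ it is Small Set Expansion hard to distinguish two cases, where $\mu$ is the stationary distribution. Either some $S$ has $\mu(S)=1/2$ and $\omega(\partial S)=O(\varepsilon)$, or every $S$ has $\omega(\partial S)\ge\Omega(\sqrt\varepsilon)\,\mu(S)(1-\mu(S))-\gamma$. Take $\gamma\ll\varepsilon$ and round the probabilities. This gives Problem~\ref{prob:cut} with $W=\Theta(1/\varepsilon)$ and $h=\Theta(1/\sqrt\varepsilon)$.
\end{remark}

In the rest of this Section we prove the following. Theorem~\ref{thm:hard} results from choosing $h$ large.

\begin{proposition}\label{prop:red}
There is an absolute constant $C_1$ for which the following holds. An instance of {\sc Cut Gap}$(h,W)$ can be mapped, in time $(qW)^{O(h^2W^4)}$, to a connected unweighted graph $G$ of maximum degree three and a number $\alpha>0$. In the {\sc yes} case, $\spcon(G)\ge\alpha$. In the {\sc no} case, $\spcon(G)\le C_1\alpha/h$ and $\sigma^2(G)\le C_1\alpha/\ln h$.
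\end{proposition}

\subsection{Tokens on a Subdivided Graph}\label{ssec:gadget}

We first describe the idea. Stretch each edge of $J$ into a long path, and drop many independent tokens on the result. In one step, \emph{all} tokens may slide along their paths at once. Given a sparse cut $S$, count the tokens in $S$, fractionally for those on a path. A slide changes the count only through tokens on cut edges, and by the law of large numbers these are few. The exceptional configurations are dealt with by clipping the count to zero there. Conversely, simultaneous slides bound the $\ell_1$ norm of the gradient of any Lipschitz function. An $\ell_1$ bound is what the co-area formula needs in order to use the absence of sparse cuts.

Products of graphs are central in \cite{ABS98} and also appear in Bonnet's reduction. The passage from a Cheeger constant to concentration in a product is in the spirit of Bobkov and Houdr\'e \cite{BH97}.

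\paragraph{The gadget.}
Set
\[
k=64h^2W^4,\qquad \tau=\frac{4k}{hW}=256hW^3,\qquad m=W\tau=\frac{4k}{h}.
\]
Name the endpoints of each edge $e$ of $J$ as $e^-$ and $e^+$. A token lives in
\[
\bar Y=V(J)\ \sqcup\ \bigl(E(J)\times[0,m]\bigr).
\]
Its law $\bar\rho$ is as follows. With probability $1-1/h$ it is a vertex drawn from $\mu$. Otherwise it is a pair $(e,s)$, with $e$ drawn from $\omega$ and the \emph{position} $s$ uniform in $[0,m]$. Let $Y\subseteq\bar Y$ consist of the vertices and the pairs with integer position. Let $[\cdot]:\bar Y\to Y$ round positions to the nearest integer, and let $\rho$ be the image of $\bar\rho$.

The graph $H$ has vertex set $Y^k$ and distribution $\pi=\rho^{\otimes k}$. The \emph{pattern} of a configuration records which vertex or edge carries each token, and forgets the positions. There are three kinds of edges in $H$.
\begin{itemize}
\item A \emph{slide}, of length $1$, keeps the pattern and changes every position by at most $1$.
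\item A \emph{transfer}, of length $1$, moves one token between $e^-$ and $(e,0)$, or between $e^+$ and $(e,m)$.
\item A \emph{jump}, of length $W$, moves one token to any point of $Y$.
\end{itemize}
A pair joined by several kinds of edges keeps the shortest one.

\subsection{A Sparse Cut Gives Large Variance}\label{ssec:yes}

\begin{lemma}\label{lem:yes}
In the {\sc yes} case, some Lipschitz $F$ on $H$ has $\sd(F)\ge\frac14W\sqrt{\eta k}$.
\end{lemma}

\begin{proof}
Let $S$ be the promised set. Define $\varphi:Y\to[0,W]$ by
\[
\varphi(v)=W\,\mathbf 1_S(v),\qquad
\varphi(e,s)=\Bigl(1-\frac sm\Bigr)\varphi(e^-)+\frac sm\,\varphi(e^+).
\]
For $y\in Y^k$, let $A(y)$ count the tokens on edges of $\partial S$. Put
\[
Z(y)=\sum_{j=1}^k\bigl(\varphi(y_j)-\E_\rho\varphi\bigr),\qquad
T(y)=\max(0,\tau-A(y)),\qquad
F=\max\bigl(-T,\min(T,Z)\bigr).
\]

We check that $F$ is Lipschitz. Between any two configurations, $|\Delta F|\le\max(|\Delta Z|,|\Delta T|)$.
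\begin{itemize}
\item A slide preserves $A$. If $A\ge\tau$, then $F=0$ at both ends. Otherwise $|\Delta Z|\le AW/m\le1$.
\item A transfer preserves $Z$ and changes $T$ by at most $1$.
\item A jump changes $Z$ by at most $W$ and $T$ by at most $1$.
\end{itemize}

Next we show that clipping is rare. Let $\beta=\Var_\rho\varphi$. Then
\[
\eta W^2/4\le(1-1/h)\,\eta(1-\eta)W^2\le \beta\le W^2/4 .
\]
The variable $A$ is binomial with mean at most $2k/(hW)=\tau/2$. By Chebyshev's inequality,
\[
\Pr[A>3\tau/4]\le\frac8\tau\le\frac1{256},
\qquad
\Pr[|Z|>\tau/4]\le\frac{kW^2/4}{(\tau/4)^2}=\frac1{256}.
\]
So $\Pr[|Z|>T]\le1/128$. Since $k\beta\ge W^2$, we have $\E Z^4\le kW^2\beta+3k^2\beta^2\le4(k\beta)^2$. By Cauchy--Schwarz,
\[
\E(F-Z)^2\le\E\bigl[Z^2\,\mathbf 1_{|Z|>T}\bigr]\le\frac{2k\beta}{\sqrt{128}}\le\frac{k\beta}4 .
\]
As $\sd(Z)=\sqrt{k\beta}$, we get $\sd(F)\ge\frac12\sqrt{k\beta}\ge\frac14W\sqrt{\eta k}$.
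\end{proof}

\subsection{Expansion Gives Concentration}\label{ssec:no}

\begin{lemma}\label{lem:no}
In the {\sc no} case, every Lipschitz $f$ on $H$ satisfies
\[
\sd(f)\le7W\sqrt{k/h}\qquad\text{and}\qquad\sigma(f)\le5W\sqrt{k/\ln h}.
\]
\end{lemma}

\begin{proof}
We first extend $f$ to $\bar Y^k$, so that we can differentiate it. Fix a pattern, and let $I$ be its set of tokens on edges. Because of the slides, $f$ restricts to a function on $\{0,\dots,m\}^I$ that is $1$-Lipschitz for the $\ell_\infty$ norm. For $s\in[0,m]^I$ put
\[
\bar f(s)=\min_{s'\in\{0,\dots,m\}^I}\bigl(f(s')+\|s-s'\|_\infty\bigr).
\]
This agrees with $f$ on the grid, is piecewise linear, and is $1$-Lipschitz for the $\ell_\infty$ norm. Doing so for every pattern defines $\bar f$ on $\bar Y^k$, and
\begin{equation}\label{eq:close}
|\bar f(y)-f([y])|\le1/2 .
\end{equation}
Let $\partial_j\bar f$ be the derivative in the position of token $j$, taken to be $0$ when that token is on a vertex. The function $\bar f$ has three properties.
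\begin{enumerate}
\item[(a)] Moving one token anywhere changes $\bar f$ by at most $W+1\le2W$.
\item[(b)] Moving one token between $e^-$ and $(e,0)$, or between $e^+$ and $(e,m)$, changes $\bar f$ by at most $2$.
\item[(c)] Almost everywhere, $\sum_j|\partial_j\bar f|\le1$.
\end{enumerate}
Properties (a) and (b) follow from \eqref{eq:close} and the jumps and transfers. Property (c) holds because $\ell_1$ is dual to $\ell_\infty$.

\paragraph{One token.}
Fix all tokens but one, and let $g:\bar Y\to\R$ be the resulting function, with derivative $g'$. We claim that
\begin{equation}\label{eq:one}
\Var_{\bar\rho}\,g\le\frac{28W^2}{h}+4W^2m\,\E_{\bar\rho}|g'| .
\end{equation}
Let $c=\E_{v\sim\mu}g(v)$. By (a), the values of $g$ lie in an interval of length $2W$. Apply the {\sc no} condition to $S_t=\{v\in V(J):g(v)>t\}$ and integrate over $t$ in that interval:
\[
W\,\E_{e\sim\omega}|g(e^-)-g(e^+)|
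\ \ge\ \frac h2\,\E_{u,v\sim\mu}|g(u)-g(v)|-2W
\ \ge\ \frac h2\,\E_\mu|g-c|-2W .
\]
On the other hand, (b) gives $|g(e^-)-g(e^+)|\le4+\int_0^m|g'(e,s)|\,ds$. The average of this integral over $e\sim\omega$ is $mh\,\E_{\bar\rho}|g'|$. Therefore
\[
\E_\mu|g-c|\le\frac{12W}h+2Wm\,\E_{\bar\rho}|g'| .
\]
Finally, $|g-c|\le2W$ everywhere, and the edges have total mass $1/h$. So
\[
\Var_{\bar\rho}\,g\le\E_{\bar\rho}(g-c)^2\le\frac{4W^2}h+2W\,\E_\mu|g-c| ,
\]
which proves \eqref{eq:one}.

\paragraph{All tokens.}
By the Efron--Stein inequality, \eqref{eq:one}, and (c),
\[
\Var\bar f\le\frac{28W^2k}h+4W^2m\,\E\sum_j|\partial_j\bar f|
\le\frac{28W^2k}h+4W^2m=\frac{44W^2k}h .
\]
With \eqref{eq:close}, this gives $\sd(f)\le\sqrt{44}\,W\sqrt{k/h}+1/2\le7W\sqrt{k/h}$. Tensorizing entropy in place of variance gives $\sigma(\bar f)\le4W\sqrt{k/\ln h}$, as shown in Appendix~\ref{app:subg}. The bound on $\sigma(f)$ then follows from \eqref{eq:close}.
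\end{proof}

\subsection{Removing the Weights}\label{ssec:cubic}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Let $Q=(2mhq)^k$. Every $\pi(y)$ is a positive multiple of $1/Q$, so $H$ has at most $Q$ vertices. Also $W\le Q$.

Replace each edge of $H$ of length $\ell$ by a path with $\ell Q$ edges, and assign the inner vertices of the path to one of its two ends. Fewer than $WQ^2$ vertices are assigned to each $y$. Replace $y$ by a balanced binary tree, also assigned to $y$. Choose its size so that exactly $4WQ^3\pi(y)$ vertices are assigned to $y$ in total. The tree has at least $3WQ^2$ vertices, hence at least $Q$ leaves. Its depth is at most $\log_2(4WQ^3)\le Q$. Attach each path ending at $y$ to its own leaf.

The resulting graph $G$ is connected, has maximum degree three, and has $4WQ^3$ vertices. The assignment $p:V(G)\to V(H)$ maps the uniform distribution to $\pi$.

In the {\sc yes} case, take $F$ from Lemma~\ref{lem:yes}. Let $\psi$ equal $QF(y)$ on the tree of $y$, and interpolate linearly along the paths. Then $\psi$ is Lipschitz on $G$, and $|\psi-QF\circ p|\le QW$. Hence
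\[
\sd(\psi)\ge QW\bigl(\tfrac14\sqrt{\eta k}-1\bigr)\ge\tfrac18QW\sqrt{\eta k}.
\]
So we may set $\alpha=\eta kQ^2W^2/64$.

In the {\sc no} case, let $\psi$ be Lipschitz on $G$, and let $r_y$ be the root of the tree of $y$. If $yy'$ is an edge of length $\ell$, then $r_y$ and $r_{y'}$ are within distance $(\ell+2)Q\le3\ell Q$. So $f(y)=\psi(r_y)/(3Q)$ is Lipschitz on $H$. Every vertex assigned to $y$ is within distance $2QW$ of $r_y$, so $|\psi-3Qf\circ p|\le2QW$. Lemma~\ref{lem:no} now gives
\[
\sd(\psi)\le22\,QW\sqrt{k/h},\qquad\sigma(\psi)\le16\,QW\sqrt{k/\ln h}.
\]
These are the required bounds, with $C_1=64\cdot22^2/\eta$.
\end{proof}

\section{Optimal Rounding in Every Dimension}\label{sec:round}

We now prove Theorem~\ref{thm:round} and Corollary~\ref{cor:linf}. The algorithms come from the following statement about Euclidean point sets.

\begin{proposition}\label{prop:euclid}
Given $x:V\to\R^n$ with $|V|=n$ and a distribution $\pi$ on $V$, one can find in randomized polynomial time, with high probability, a map $y:V\to\R^d$ such that
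\[
\|y_u-y_v\|\le\|x_u-x_v\|\quad\text{for all }u,v\in V,
\qquad\Var y=\Omega\bigl(\Var x/\Gamma(n,d)\bigr).
\]
\end{proposition}

Applying it to an optimal SDP solution gives the algorithm of Theorem~\ref{thm:round}. For Corollary~\ref{cor:linf}, minimize $\E_v\max_{u:\,uv\in E}\|x_u-x_v\|^2$ subject to $\Var x=1$. This is the SDP relaxation of $\lambda_\infty$ used in \cite{LRV13}. Rounding it with $d=1$ does not increase the numerator, and leaves variance $\Omega(\log\log n/\log n)$. Throughout, zero-length edges of an MVE instance are contracted, convex programs are solved to exponentially small error, and the output is shrunk slightly to absorb that error.

Plain Gaussian projection pays for a union bound over all pairs of points. We instead project a net, at a scale where the net is locally small, and extend the map to the other points. Choosing a scale by volume growth is a familiar device; see \cite{KLMN05,CNR24}. The difficulty here is that the net is much coarser than the variation we hope to keep, so an arbitrary extension could erase all of the variance. We need an extension that follows a local translation of its data.

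\subsection{A Stable Extension}

Let $N\subseteq\R^n$ be finite and non-empty, and let $r>0$. Let $a:N\to\R^d$ satisfy $\|a_z\|\le r$ for all $z$. For $x\in\R^n$, consider
\[
\Psi_{x,a}(p,y)=2\|p-x\|^2+\max_{z\in N}\bigl(\|y-a_z\|^2-\|p-z\|^2\bigr),
\qquad (p,y)\in\R^n\times\R^d .
\]
This is $\|p\|^2+\|y\|^2$ plus a maximum of affine functions. It therefore has a unique minimizer $w^*$, which is found by convex quadratic programming, and
\begin{equation}\label{eq:strong}
\Psi_{x,a}(w)\ge\Psi_{x,a}(w^*)+\|w-w^*\|^2\qquad\text{for all }w .
\end{equation}
Define $F_a(x)$ to be the $y$-component of $w^*$. The formula is a relative of the constructive proofs of Kirszbraun's theorem in \cite{BW10,ALM21}, but we do not require $a$ to be Lipschitz. Write $N_x=\{z\in N:\|z-x\|\le8r\}$.

\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item[(i)] $F_a$ is $1$-Lipschitz on $\R^n$, and $\|F_a\|\le r$.
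\item[(ii)] Suppose that $x$ is within distance $r$ of $N$, and that $a'$ is a second map bounded by $r$. If $b\in\R^d$ and $0\le\varepsilon\le r$ satisfy $\|a'_z-a_z-b\|\le\varepsilon$ for all $z\in N_x$, then
\[
\|F_{a'}(x)-F_a(x)-b\|^2\le5\varepsilon r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Projecting $y$ onto the ball of radius $r$ increases no distance $\|y-a_z\|$, so $\|F_a\|\le r$. Let $(p,y)$ and $(p',y')$ be the minimizers for $x$ and $x'$. Apply \eqref{eq:strong} to each of them at the other, and add. Since $\Psi_{x,a}-\Psi_{x',a}$ is affine in $p$ and does not depend on $y$, we obtain
\[
\|p-p'\|^2+\|y-y'\|^2\le2\langle p-p',x-x'\rangle\le\|p-p'\|^2+\|x-x'\|^2 .
\]

(ii) We first show that only $N_x$ matters. Let $(p,y)$ minimize $\Psi_{x,a}$, put $s=\|p-x\|$, and take $z_0\in N$ within $r$ of $x$. Then
\[
2s^2-(s+r)^2\le\Psi_{x,a}(p,y)\le\Psi_{x,a}(x,0)\le r^2 ,
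\]
so $s\le3r$. At $(p,y)$, the term of $z_0$ in the maximum is at least $-16r^2$. The term of any $z\notin N_x$ is at most $4r^2-25r^2$. Restricting the maximum to $N_x$ thus leaves the function unchanged near $(p,y)$, and by convexity it has the same minimizer. The same holds for $a'$.

Let $\Psi_1$ and $\Psi_2$ be the restricted functions for the data $a$ and $a'-b$. Their minimizers $w_1$ and $w_2$ have $y$-components $F_a(x)$ and $F_{a'}(x)-b$. Inequality \eqref{eq:strong} holds for both functions, so
\[
2\|w_1-w_2\|^2\le(\Psi_2-\Psi_1)(w_1)+(\Psi_1-\Psi_2)(w_2).
\]
Each $y$-component is within $2r$ of its own data, and the two sets of data differ by at most $\varepsilon$. So each term on the right is at most $4r\varepsilon+\varepsilon^2\le5\varepsilon r$.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:euclid}]
We may assume $\Var x>0$, and normalize so that $\E x=0$ and $\E\|x\|^2=4$. Let $B(v,r)=\{u\in V:\|x_u-x_v\|\le r\}$.

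We begin with a standard dichotomy (see \cite{Rab08}). Suppose that $\pi(B(v,1))\ge1/2$ for some $v$. The function $f(u)=\|x_u-x_v\|$ is $1$-Lipschitz and has $\E f^2\ge4$. Hence
\[
\Var f\ge\pi(B(v,1))\cdot\E\max(0,f-1)^2\ge1/2 ,
\]
and we output $f$. From now on we may assume that
\begin{equation}\label{eq:far}
\Pr_{u,v\sim\pi}\bigl[\|x_u-x_v\|>1\bigr]\ge1/2 .
\end{equation}

\paragraph{Choosing a scale.}
Let $\lambda=\sqrt{C_0\Gamma(n,d)}$ for a large absolute constant $C_0$. Consider the radii $r=100\cdot40^i/\lambda$, for integers $i\ge0$, that satisfy
\begin{equation}\label{eq:range}
\frac{100}\lambda\le r\le\frac1{120\sqrt\lambda}.
\end{equation}
Let $M$ be their number, and let $D=100\ln n/M$. For large $C_0$ we have $M\ge\frac1{10}\ln\lambda\ge\frac1{40}\ln\kappa$, using $\Gamma\ge\sqrt\kappa$. Since $\ln n\le d\kappa$, it follows that $D\le4000\,d\,\Gamma$. So for large $C_0$,
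\begin{equation}\label{eq:lambda}
d\lambda^2/2048\ge D+7\qquad\text{and}\qquad\lambda\ge160 .
\end{equation}
For $v$ in the support of $\pi$, put
\[
\gamma_r(v)=\ln\frac{\pi(B(v,20r))}{\pi(B(v,r/2))}.
\]
Over the $M$ radii these terms telescope to at most $\ln(1/\pi_v)$, whose mean is at most $\ln n$. Fix a radius $r$ with $\E\gamma_r\le(\ln n)/M$. By Markov's inequality, the set $U=\{v:\pi_v>0,\ \gamma_r(v)\le D\}$ has $\pi(U)\ge0.99$.

Let $N$ be a maximal subset of $\{x_v:v\in U\}$ with pairwise distances greater than $r$. For $v\in U$, the point $x_v$ is within $r$ of $N$, and
\begin{equation}\label{eq:net}
|N_{x_v}|\le e^D .
\end{equation}
Indeed, the balls of radius $r/2$ around the points of $N_{x_v}$ are disjoint subsets of $B(v,8.5r)$. The concentric balls of radius $20r$ each contain $B(v,8.5r)$. So every small ball has mass at least $e^{-D}\pi(B(v,8.5r))$.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
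\textbf{Net Rounding}
\begin{enumerate}
\item Sample a $d\times n$ matrix $A$ with independent Gaussian entries of mean $0$ and variance $1/d$.
\item For $z\in N$, let $a_z$ be the projection of $Az/\lambda$ onto the ball of radius $r$ around $0$.
\item Return $y_v=F_a(x_v)$ for $v\in V$.
\end{enumerate}
\end{minipage}}
\end{center}

By Lemma~\ref{lem:ext}(i), the output always satisfies $\|y_u-y_v\|\le\|x_u-x_v\|$. It remains to bound its variance.

\paragraph{Step 2 rarely changes anything nearby.}
Call $v$ \emph{tame} for $A$ if $v\in U$ and $\|Az\|\le\lambda r$ for all $z\in N_{x_v}$. By Markov's inequality and \eqref{eq:range}, over $v\sim\pi$ and $A$,
\[
\Pr\bigl[\|Ax_v\|>\lambda r/2\bigr]\le16/(\lambda r)^2\le0.0016 .
\]
For a unit vector $\xi$, Gaussian concentration gives $\Pr[\|A\xi\|>1+s]\le e^{-ds^2/2}$. Take $s=\lambda/32$ and use \eqref{eq:lambda} and \eqref{eq:net}. For each $v\in U$, except with probability $e^{-7}$, every $z\in N_{x_v}$ has $\|A(z-x_v)\|\le8r\cdot\lambda/16=\lambda r/2$. Altogether, a random $v$ fails to be tame with probability at most $0.013$.

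\paragraph{Reflection.}
Draw $u,v\sim\pi$, and let $\xi$ be the unit vector in the direction of $x_u-x_v$ (any fixed unit vector if $x_u=x_v$). Put $A'=A(I-2\xi\xi^T)$. Given $u$ and $v$, the matrix $A'$ has the same law as $A$. Let $a'$ and $y'$ be the results of Net Rounding with $A'$. Consider the event that
\[
\|x_u-x_v\|>1,\qquad \tfrac12\le\|A\xi\|\le10,\qquad u\text{ and }v\text{ are tame for both }A\text{ and }A' .
\]
We have $\E\|A\xi\|^2=1$ and $\E\|A\xi\|^4\le3$. By the Paley--Zygmund and Markov inequalities, the second condition has probability at least $3/16-1/100$, whatever $u$ and $v$ are. With \eqref{eq:far}, the event has probability at least
\[
\tfrac12\bigl(\tfrac3{16}-\tfrac1{100}\bigr)-4\cdot0.013\ge\tfrac1{30}.
\]

Suppose that it occurs. For $w\in\{u,v\}$ put $b_w=-2\langle\xi,x_w\rangle A\xi/\lambda$. For $z\in N_{x_w}$, tameness gives $a_z=Az/\lambda$ and $a'_z=A'z/\lambda$, and so
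\[
\|a'_z-a_z-b_w\|=\frac{2\,|\langle\xi,z-x_w\rangle|\,\|A\xi\|}{\lambda}\le\frac{160\,r}\lambda\le r .
\]
By Lemma~\ref{lem:ext}(ii) and \eqref{eq:range},
\[
\|y'_w-y_w-b_w\|\le r\sqrt{800/\lambda}\le\frac1{4\lambda}.
\]
However, $\|b_u-b_v\|=2\|x_u-x_v\|\,\|A\xi\|/\lambda\ge1/\lambda$. So the vectors $y_u-y_v$ and $y'_u-y'_v$ differ by at least $1/(2\lambda)$, and
\[
\|y_u-y_v\|^2+\|y'_u-y'_v\|^2\ge\frac1{8\lambda^2}.
\]
Each of the two terms on the left has expectation $2\,\E_A\Var y$. We conclude that
\[
\E_A\Var y\ge\frac1{960\,\lambda^2}=\Omega(1/\Gamma).
\]
Since $\Var y\le r^2\le1$, a run achieves half of this bound with probability $\Omega(1/\lambda^2)$. As $\lambda^2=O(\log n)$, the best of $O(\log^2n)$ runs does so with high probability.
\end{proof}

\subsection{A Matching Integrality Gap}

To finish the proof of Theorem~\ref{thm:round}, we adapt the spherical example of Naor \cite{Naor14} to $d$ dimensions.

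For an integer $g\ge4$, let $V$ be a $g^{-1/2}$-net of the unit sphere in $\R^{dg+1}$, of size at most $(3\sqrt g)^{dg+1}$. Let $\theta$ be uniform on the sphere, and let $\pi$ be the law of the net point nearest to $\theta$. Join all pairs of net points by edges of their Euclidean length. The identity map has variance at least $(1-g^{-1/2})^2\ge1/4$, so the SDP value is at least $1/4$.

By Kirszbraun's theorem, a Lipschitz $y:V\to\R^d$ extends to a $1$-Lipschitz map $\bar y$ on the sphere. Its derivative has operator norm at most $1$ and rank at most $d$, hence squared Frobenius norm at most $d$. The spectral gap of this sphere is $dg$, so the Poincar\'e inequality gives $\Var\bar y(\theta)\le1/g$. Replacing $\theta$ by its nearest net point adds at most $g^{-1/2}$ to the standard deviation. Thus $\MVE_d\le4/g$, and the gap is at least $g/16$.

We have $\ln|V|\le2dg\ln(3\sqrt g)$. When $\kappa$ exceeds a suitable constant, we can therefore take $g=\Omega(\Gamma(n,d))$ with $|V|\le n$, and pad with vertices of mass zero. Otherwise $\Gamma(n,d)=O(1)$, and any instance of positive value will do. \qed

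\section{Conclusion}

Section~\ref{sec:hard} shows that concentration of measure on a graph cannot be estimated within a constant factor unless $\mathrm{P}=\mathrm{NP}$. This holds whether concentration is measured by variance, by subgaussian tails, or by embeddings in a fixed dimension. Section~\ref{sec:round} determines what the SDP can achieve in every dimension.

We have not determined the growth rate of the best approximation ratio for the spread constant. It is now known to be unbounded and at most $O(\log n/\log\log n)$. Proposition~\ref{prop:red} preserves the gap $h$ up to a constant, and its exponent is polynomial in $W$. So a quasi-polynomial time reduction to {\sc Cut Gap} with $h$ and $W$ both powers of the logarithm of the input size would give $(\log n)^{\Omega(1)}$ hardness, unless NP has quasi-polynomial time algorithms. In the other direction, an algorithm with ratio $o(\log n/\log\log n)$ must be compared against something stronger than the SDP value.

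\appendix

\section{Omitted Proofs}

\subsection{The Subgaussian Bound in Lemma~\ref{lem:no}}\label{app:subg}

We show that
\begin{equation}\label{eq:laplace}
\ln\E\, e^{t(\bar f-\E\bar f)}\le\frac{8W^2k}{\ln h}\,t^2\qquad\text{for all }t>0 .
\end{equation}
The same argument applies to $-\bar f$, so this gives $\sigma(\bar f)\le4W\sqrt{k/\ln h}$. Let $t_0=(\ln h)/(4W)$.

Suppose first that $t>t_0$. By property (a), $\bar f-\E\bar f\le2Wk$. So the left side of \eqref{eq:laplace} is at most $2Wkt\le2Wkt^2/t_0$, as required.

For $t\le t_0$ we use the entropy method \cite{BLM13}. Write $\Ent X=\E[X\ln X]-\E X\ln\E X$. Let $g$ be the restriction of $\bar f$ to one token, and let $g^*$ be an independent copy of $g$. By Jensen's inequality and the mean value theorem,
\[
\Ent e^{tg}\le\tfrac12\,\E\bigl[(tg-tg^*)(e^{tg}-e^{tg^*})\bigr]\le t^2e^{t\sup g}\,\Var g .
\]
By (a), $e^{t\sup g}\le e^{2Wt_0}e^{tg}=\sqrt h\,e^{tg}$ at every point. So \eqref{eq:one} gives
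\[
\Ent e^{tg}\le t^2\sqrt h\ \E\Bigl[\Bigl(\frac{28W^2}h+4W^2m\,|g'|\Bigr)e^{tg}\Bigr].
\]
Entropy is subadditive over independent coordinates. Summing over the tokens and using (c) pointwise,
\[
\Ent e^{t\bar f}\le\frac{44W^2k}{\sqrt h}\,t^2\,\E\,e^{t\bar f}.
\]
Equivalently, the function $t^{-1}\ln\E e^{t\bar f}$ has derivative at most $44W^2k/\sqrt h$ on $(0,t_0]$. It tends to $\E\bar f$ as $t\to0$. Integrating, and using $44/\sqrt h\le8/\ln h$ for $h\ge10^5$, proves \eqref{eq:laplace}. \qed

\end{document}
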